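\documentclass[pre]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Logarithmic Law for Critical Velocity of Channel-Guided Solitons at Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two solitons with phase shifts $\pm\delta$ are studied near a junction of two channels. For the coupled nonlinear Schr\"odinger equations describing the junction, we prove that slow solitons are reflected for every nonzero phase difference, and that the reflection is irreversible. The critical velocity is asymptotic to $\Lambda/\ln(1/|\delta|)$ as $\delta\to0$, where $\Lambda$ is the integral of the growth rate of the antisymmetric mode along the channel. The turning point is also determined. The growth rate is found in closed form for an abrupt junction. The same threshold is proved for the two-dimensional equation in the limit of narrow channels.
\end{abstract}
\maketitle

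Bright solitons of the nonlinear Schr\"odinger equation can be guided by channels in planar waveguides and Bose-Einstein condensates~\cite{SM}. An interferometer built from such channels needs a junction where two of them meet. Kageyama and Sakaguchi~\cite{KS} simulated a junction that two in-phase solitons pass freely. They found that phase-shifted solitons are sent back below a critical velocity, which rises steeply from zero phase shift, and they traced this to a growing Josephson oscillation using a variational approximation. The amplification of a weak mode during recombination had been noticed earlier in trapped condensates~\cite{SZ}. Rigorous results are available on graphs. For the balanced star graph of ref.~\cite{Sob}, Kairzhan and Pelinovsky~\cite{KP} proved that a standing soliton centered in the branches is unstable and that the momentum is monotonic. With Goodman~\cite{KPG}, they proved that a perturbed soliton in the trunk can drift to the vertex. Caliaro and Noja~\cite{CN} recently proved the reflection of a single slow soliton on Kirchhoff graphs by an energy threshold. No such threshold acts here, because the in-phase pair passes at any velocity. To our knowledge, neither a proof of the reflection found in ref.~\cite{KS} nor a formula for its critical velocity has been given. In this study, we obtain both.

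We start from the two-dimensional equation
\begin{equation}
i\phi_t=-\tfrac12\nabla^2\phi-|\phi|^2\phi+U(x,y)\phi, \label{2d}
\end{equation}
where the channels formed by $U$ run along the $y$-axis. In ref.~\cite{KS}, it was approximated by coupled equations for the amplitudes $u$ and $v$ in the two channels. After rescaling, and correcting a misprint in the equation for $v$, they read
\begin{equation}
iu_t=-\tfrac12u_{yy}-\frac{|u|^2+g|v|^2}{1+g}\,u+d\,(u-v),\qquad
iv_t=-\tfrac12v_{yy}-\frac{|v|^2+g|u|^2}{1+g}\,v+d\,(v-u). \label{uv}
\end{equation}
Here, $d(y)\ge0$ is the tunnel coupling and $g(y)\ge0$ is the overlap of the channels. We analyze eq.~(\ref{uv}) without further approximation and return to eq.~(\ref{2d}) at the end. With $s=(u+v)/2$, $w=(u-v)/2$, and $\beta=(1-g)/(1+g)$, we have
\begin{align}
is_t&=-\tfrac12s_{yy}-(|s|^2+|w|^2)s-2\beta\,{\rm Re}(\bar sw)\,w,\nonumber\\
iw_t&=-\tfrac12w_{yy}-(|s|^2+|w|^2)w-2\beta\,{\rm Re}(\bar sw)\,s+2d\,w. \label{sw}
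\end{align}
Two kinds of junctions are treated. At a {\it gradual} junction, $d$ and $g$ are bounded nondecreasing Lipschitz functions, and $d$ is not constant. At an {\it abrupt} junction, $d=g=0$, and $w=0$ for $y\ge0$. The equation for $s$ then holds on the whole line, and that for $w$ holds for $y<0$ with the Dirichlet condition at $y=0$. This is the balanced star graph with two branches.

The solitons are launched from a fixed point $\xi_0$ with velocity $k>0$ and phase shift $|\delta|\le\pi/2$:
\begin{equation}
u(y,0)={\rm sech}(y-\xi_0)e^{iky+i\delta\chi(y)},\qquad v(y,0)={\rm sech}(y-\xi_0)e^{iky-i\delta\chi(y)}. \label{ic}
\end{equation}
For a gradual junction, $\chi=1$ as in ref.~\cite{KS}, where $k$ and $\delta$ are called $k_y$ and $\Delta\varphi$. For an abrupt junction, $u$ and $v$ must agree at the vertex, so we take $\chi=\max(1-e^{y/\ell},0)$ with a sufficiently small fixed $\ell>0$. The soliton width is the unit of length. If $\delta=0$, the soliton passes the junction unchanged.

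Let $Q={\rm sech}(y-\xi)$. A small perturbation $w=(a+ib)e^{it/2}$ of the soliton at rest at $\xi$ obeys $a_t=L_-b$ and $b_t=-L_+a$, where
\begin{equation}
L_-=-\tfrac12\partial_y^2+\tfrac12-Q^2+2d,\qquad L_+=L_--2\beta Q^2 .
\end{equation}
We will see that $L_-$ is positive definite. The growth rate $\lambda(\xi)\ge0$ of the perturbation is defined by
\begin{equation}
\lambda^2=\max\Big\{0,\ \sup_{a\ne0}\frac{-\langle L_+a,a\rangle}{I[a]}\Big\},\qquad I[a]=\langle L_-^{-1}a,a\rangle, \label{lam}
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the $L^2$ product. We assume that $\lambda(\xi_0)>0$ and that $\lambda=0$ for large $\xi$. Both conditions hold at an abrupt junction with $\xi_0<0$, as shown later. At a gradual junction, the first holds when $d$ and $g$ are small around $\xi_0$, because $\langle L_+Q,Q\rangle=2\int(d-\beta Q^2)Q^2dy$. The second holds when $g\ge1$ for large $y$, as in ref.~\cite{KS}, because the positive part of $\beta Q^2$ then tends to zero while the lower bound of $L_-$ does not decrease. In the coordinate $y-\xi$, the quadratic form of $L_+$ is nondecreasing in $\xi$. The unstable region is therefore a half-line $\xi<\xi_*$, and we put
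\begin{equation}
\Lambda=\int_{\xi_0}^{\xi_*}\lambda(\xi)\,d\xi .
\end{equation}

Our main result concerns the center of gravity $X(t)=\frac12\int y(|s|^2+|w|^2)dy$. Fix the junction, $\xi_0$, any observation point $Y>\xi_*$, and any $0<\gamma<\Lambda$. Then there are positive constants $k_0$, $\delta_0$, and $c_0$ with the following properties.

(A) {\it If $k<k_0$ and $|\delta|\ge e^{-(\Lambda-\gamma)/k}$, the solitons are reflected: $X(t)<\xi_*$ for all $t\ge0$, and $\dot X\le-c_0$ for all large $t$. The turning point $X_{\max}=\max_tX(t)$ satisfies}
\begin{equation}
\int_{\xi_0}^{X_{\max}}\lambda(\xi)\,d\xi=k\ln(1/|\delta|)+o(1)\quad\mbox{\it as $k\to0$, uniformly in these $\delta$.} \label{turn}
\end{equation}

(B) {\it If $k<k_0$ and $|\delta|\le e^{-(\Lambda+\gamma)/k}$, the solitons are transmitted: $X$ passes $Y$. Until then, the solution stays within $O(e^{-\gamma/2k})$ of an in-phase soliton of velocity $k$ in the $H^1$ norm.}

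(C) {\it If $k\ge k_0$ and $|\delta|\le\delta_0$, then $X$ also passes $Y$.}

Since $\gamma$ is arbitrary, the infimum of the transmitted velocities and the supremum of the others both obey
\begin{equation}
k_c=\frac{\Lambda+o(1)}{\ln(1/|\delta|)}\qquad(\delta\to0). \label{law}
\end{equation}
This gives a law for the steep rise seen in Fig.~1(d) of ref.~\cite{KS}. Note that $c_0$ is independent of $k$, so that very slow solitons leave much faster than they came. The mechanism is as follows. The asymmetry is amplified by about $e^{\Lambda/k}$ on the way through the unstable region, and it always pushes the solitons backward. It reverses their small momentum while it is still small itself, so the strongly nonlinear stage need not be followed.

We begin the proof with the momentum. By the standard theory~\cite{KP,Caz}, eq.~(\ref{ic}) gives a global strong ($H^2$) solution, which depends continuously on the data in $H^1$. It conserves the norm $M=\int(|s|^2+|w|^2)dy=2$ and the energy
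\[
H=\int\Big\{\tfrac12|s_y|^2+\tfrac12|w_y|^2+2d\,|w|^2-\tfrac12(|s|^2+|w|^2)^2-2\beta({\rm Re}\,\bar sw)^2\Big\}dy .
\]
Let $j[w]={\rm Im}\int\bar ww_y\,dy$ and $P=j[s]+j[w]$. Then $\dot X=P/2$ and $P(0)=2k$. Integration by parts gives $\dot P=-F$, where
\begin{equation}
F=2\int\{d'|w|^2-\beta'({\rm Re}\,\bar sw)^2\}dy\quad\mbox{(gradual)},\qquad F=\tfrac12|w_y(0-)|^2\quad\mbox{(abrupt)}. \label{F}
\end{equation}
The second formula is that of ref.~\cite{KP}. In both cases $F\ge0$. Thus $X(t)$ is concave, and a negative momentum stays negative forever. The equation for $s$ alone gives a second expression,
\begin{equation}
P(t)-2k=j[w(t)]-j[w(0)]+\int_0^tG\,dt,\qquad G=-2\,{\rm Re}\int\{|w|^2\bar s+2\beta\,{\rm Re}(\bar sw)\bar w\}s_y\,dy, \label{G}
\end{equation}
which involves no boundary values.

Next, we collect the properties of $L_\pm$. Below, $\|\cdot\|$ is the $H^1$ norm and $\|\cdot\|_p$ is the $L^p$ norm. The positive constants $c$ and $C$ are uniform for $\xi$ in compact intervals. Let $L_\pm^0$ be the operators on the whole line with $d=0$ and $\beta=1$. It is well known~\cite{W} that $L_-^0\ge0$ has the kernel $Q$, and that $L_+^0$ has one negative eigenvalue and the kernel $Q'$. Moreover, $\langle L_+^0a,a\rangle\ge0$ if $\langle a,Q\rangle=0$, and
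\begin{equation}
\langle L_+^0r_1,r_1\rangle+\langle L_-^0r_2,r_2\rangle\ge c\|r_1+ir_2\|^2-C\langle r_1,Q\rangle^2\quad\mbox{if}\quad\langle r_1,Q'\rangle=\langle r_2,Q\rangle=0. \label{wein}
\end{equation}
We have $L_\pm\ge L_\pm^0+2d$ as forms, and the essential spectra lie in $[1/2,\infty)$. Neither $Q$ nor $Q'$ vanishes on a half-line. Hence, by the min-max principle, $L_-$ is positive definite and $L_+$ has at most one nonpositive eigenvalue. Since $\beta Q^2\le1$ and $\|a\|_2^4\le\langle L_-a,a\rangle I[a]$,
\begin{equation}
\langle L_+a,a\rangle\ge\langle L_-a,a\rangle-2\langle L_-a,a\rangle^{1/2}I[a]^{1/2}\ge c\|a\|^2-2I[a]. \label{gard}
\end{equation}
The middle expression is at least $-I[a]$, so $\lambda\le1$.

Now let $\xi<\xi_*$. For $\mu\ge0$, the operator $L_++\mu L_-^{-1}$ also has at most one nonpositive eigenvalue. It increases with $\mu$ at a nonzero rate and reaches zero at $\mu=\lambda^2$. By the implicit function theorem, $\lambda$ and a real eigenfunction $f_1$ depend smoothly on $\xi$. With $f_2=\lambda L_-^{-1}f_1$ and a suitable normalization,
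\begin{equation}
L_+f_1=-\lambda f_2,\qquad L_-f_2=\lambda f_1,\qquad\langle f_1,f_2\rangle=1. \label{eig}
\end{equation}
Three consequences are needed. First, $\langle L_+^0f_1,f_1\rangle\le-\lambda<0$ implies $\langle f_1,Q\rangle\ne0$. Thus $\langle f_1,\chi Q\rangle\ne0$ at $\xi=\xi_0$, if $\ell$ is small. This means that a phase shift always excites the unstable mode. Second, $\langle L_+a,a\rangle\ge c\|a\|^2$ if $\langle a,f_2\rangle=0$. Indeed, such an $a$ is $L_+$-orthogonal to the negative direction $f_1$, and the rest of the spectrum of $L_+$ lies above a positive number. Third, let $F_f$ and $G_f$ be the values of $F$ and $G$ for $s=Q$ and $w=f=f_1+if_2$. We multiply the first two equations in eq.~(\ref{eig}) by $2f_1'$ and $2f_2'$, add them, and integrate by parts. This gives
\begin{equation}
2\lambda\,j[f]+G_f=-F_f<0. \label{sign}
\end{equation}
The inequality is strict because $f$ is a nonzero solution of a linear system of second-order ordinary differential equations. Its zeros are isolated, and $f$ and $f'$ cannot vanish together.

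As long as the solution is near an in-phase soliton, we write it in the usual modulated form~\cite{W},
\begin{equation}
s=e^{i\theta+iky}(Q+r_1+ir_2),\qquad w=e^{i\theta+iky}(a+ib),
\end{equation}
where $\theta(t)$ and $\xi(t)$ are fixed by $\langle r_1,Q'\rangle=\langle r_2,Q\rangle=0$. Put $r=r_1+ir_2$ and $n^2=\|r\|^2+\|a+ib\|^2$. Initially, $\xi=\xi_0+O(\delta^2)$, $r=O(\delta^2)$, $a=0$, and $b=\delta\chi Q+O(\delta^3)$. For small $k$ and $n$, differentiating the two constraints gives
\begin{equation}
\dot\xi=k+O(n),\qquad\dot\theta=\tfrac12(1-k^2)+O(n).
\end{equation}
The equation for $w$ then becomes
\begin{equation}
a_t=L_-b+\rho_1,\qquad b_t=-L_+a+\rho_2,\qquad\|\rho_1\|_2+\|\rho_2\|_2\le C(k+n)n. \label{ab}
\end{equation}
Consider $S=H-kP+\frac12(1+k^2)M$, for which the in-phase solitons of velocity $k$ are critical points with a common value $S_0$. Its expansion is
\[
S=S_0+\langle L_+^0r_1,r_1\rangle+\langle L_-^0r_2,r_2\rangle+{\cal E}+O(n^3),\qquad{\cal E}=\langle L_+a,a\rangle+\langle L_-b,b\rangle .
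\]
On the other hand, $S(t)=S(0)+k\{2k-P(t)\}$ and $S(0)=S_0+O(\delta^2)$. Equation (\ref{G}) yields
\begin{equation}
0\le2k-P(t)\le C\Big(\delta^2+n^2+\int_0^tn^2dt\Big), \label{Pb}
\end{equation}
and $M=2$ yields $\langle r_1,Q\rangle=O(n^2)$. Using eq.~(\ref{wein}), we obtain the basic inequality
\begin{equation}
c\|r\|^2+{\cal E}\le C\{B+(k+n)n^2\},\qquad B=\delta^2+k\int_0^tn^2dt. \label{key}
\end{equation}

We now prove (B), using a perturbed form of the energy principle for growth rates~\cite{LMP}. Let $t\le(Y+1-\xi_0)/k$, and suppose that $n\le k^2$ up to time $t$. Then $\dot\xi=k+O(k^2)$, and $\xi$ stays in a fixed interval. Write $I=I[a]$. Equations (\ref{gard}) and (\ref{key}) give $n^2\le C(I+B)$. Equations (\ref{lam}) and (\ref{key}) then give $\langle L_-b,b\rangle\le\lambda^2I+C(B+kI)$. By eq.~(\ref{ab}) and the Schwarz inequality,
\[
\dot I=2\langle a,b\rangle+O(kn^2)\le2I^{1/2}\{\lambda^2I+C(B+kI)\}^{1/2}+Ck(I+B),\qquad\dot B\le Ck(I+B).
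\]
Therefore, $Z=I+k^{-2/3}B$ satisfies $\dot Z\le(2\lambda+Ck^{1/3})Z$. Since $\int\lambda\,dt\le\Lambda/k+C$, we find
\begin{equation}
n^2\le Ck^{-2/3}\delta^2\exp(2\Lambda/k+Ck^{-2/3})\le e^{-\gamma/k}
\end{equation}
for small $k$. This improves the assumption $n\le k^2$, which thus holds on the whole interval. By eq.~(\ref{Pb}), $\dot X-k$ is exponentially small, and (B) follows.

For (C), let the constants depend on $k_0$, and let $t\le2(Y-\xi_0)/k$. The conservation laws and the Gagliardo-Nirenberg inequality give $\|s_y\|_2+\|w_y\|_2\le Ck$, and hence $\|s\|_\infty^2+\|w\|_\infty^2\le Ck$. Equation (\ref{sw}) shows that $\|w\|_2$ grows at a rate of at most $Ck$, so $\|w\|_2\le C|\delta|$. Then $|j[w]|\le C|\delta|k$ and $|G|\le C|\delta|k^2$. By eq.~(\ref{G}), $P\ge2k(1-C|\delta|)$, which proves (C).

To prove (A), we follow the unstable coordinate and control the other coordinates by the energy, as in the ejection argument of Nakanishi and Schlag~\cite{NS}. Choose $\xi_1<\xi_*$ with $\int_{\xi_0}^{\xi_1}\lambda\,d\xi>\Lambda-\gamma/2$. Choose also a compact interval $J\subset(-\infty,\xi_*)$ containing $[\xi_0,\xi_1]$ in its interior. On $J$, both $\lambda$ and $F_f$ are bounded away from zero. Let $\nu>0$ be small, and suppose first that $k\le\nu^3$ and $|\delta|\le\nu^2$. The constants below do not depend on $\nu$. We define
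\[
z_\pm=\langle a,f_2\rangle\pm\langle b,f_1\rangle,\qquad a=\tfrac12(z_++z_-)f_1+a_\perp,\qquad b=\tfrac12(z_+-z_-)f_2+b_\perp,
\]
and put $z=|z_+|$ and $n_\perp^2=\|r\|^2+\|a_\perp+ib_\perp\|^2$. Equations (\ref{eig}) and (\ref{ab}), with the second consequence of eq.~(\ref{eig}), give
\begin{equation}
\dot z_\pm=\pm\lambda z_\pm+O((k+n)n),\qquad{\cal E}\ge-\lambda z_+z_-+c\|a_\perp+ib_\perp\|^2. \label{z}
\end{equation}
By the first consequence, $c|\delta|\le z(0)\le C|\delta|$.

Consider the times at which $z\le\nu$ and $\xi_0+kt\le\xi_1$. Suppose that $\xi\in J$ and $n\le\Gamma z$ up to time $t$, where $\Gamma\ge1$ is a large constant and $\Gamma^3\nu$ is small. Then $\dot z/z=\lambda+O(\Gamma^2\nu)\ge c$. It follows that $|\delta|\le Cz$, and that the time integral of a positive power of $z$ is bounded by a constant times the same power at the final time. In particular,
\begin{equation}
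|\xi-\xi_0-kt|\le C\Gamma z,\qquad|z_-|\le C(|\delta|+\Gamma^2\nu z). \label{pos}
\end{equation}
Substituting eqs.~(\ref{z}) and (\ref{pos}) into eq.~(\ref{key}), we obtain
\begin{equation}
n_\perp^2+z_-^2\le C(|\delta|z+\Gamma^3\nu z^2). \label{cone}
\end{equation}
Hence $n^2\le C_1z^2$, with $C_1$ independent of $\Gamma$. We fix $\Gamma$ with $\Gamma^2>2C_1$ and $\Gamma>n(0)/z(0)$, and then take $\nu$ small. Both suppositions are strictly improved, so they hold at all the times considered.

We now have $\dot z/z=\lambda(\xi_0+kt)+O(k+z)$, and the error has a bounded time integral. Thus
\begin{equation}
\ln\frac{z(t)}{|\delta|}=\frac1k\int_{\xi_0}^{\xi_0+kt}\lambda\,d\xi+O(1). \label{grow}
\end{equation}
Under the hypothesis of (A), this would give $z\ge ce^{\gamma/2k}$ at $\xi_0+kt=\xi_1$. For small $k$, therefore, $z$ reaches $\nu$ at an earlier time $t_1$. By eq.~(\ref{cone}), $a+ib=z_+f/2+O(|\delta|^{1/2}z^{1/2}+\nu^{1/2}z)$ in $H^1$ for $t\le t_1$. Consequently,
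\[
j[w]=\tfrac14z^2j[f]+O(R),\qquad G=\tfrac14z^2G_f+O(R)=\frac{d}{dt}\Big(\frac{z^2G_f}{8\lambda}\Big)+O(R),
\]
where $R=|\delta|^{1/2}z^{3/2}+\nu^{1/2}z^2$. Inserting these into eq.~(\ref{G}) and using eq.~(\ref{sign}), we find
\begin{equation}
P(t_1)=2k-\frac{F_f}{8\lambda}\nu^2+O(\nu^{5/2})\le-c\nu^2. \label{rev}
\end{equation}
The monotonicity of $P$ gives $\dot X\le-c\nu^2/2$ for all $t\ge t_1$, and $X_{\max}\le\xi_0+kt_1<\xi_*$. Equation (\ref{Pb}) gives $X(t_1)\ge\xi_0+kt_1-C\nu^2$. By eq.~(\ref{grow}), eq.~(\ref{turn}) holds with an error $O(\nu^2+k\ln(1/\nu))$.

It remains to treat $\nu^2\le|\delta|\le\pi/2$. For these phases, eq.~(\ref{F}) gives $F>0$ at $t=0$, so $P(1)<0$ when $k=0$. By continuous dependence and compactness, $P(1)$ is below a negative constant for all these $\delta$ and all small $k$. Then $X_{\max}\le\xi_0+k$, and eq.~(\ref{turn}) holds with the same error. Fixing $\nu$ gives $k_0$ and $c_0$. Letting $k\to0$ and then $\nu\to0$ gives eq.~(\ref{turn}). This completes the proof of (A).

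The growth rate can be calculated exactly for the abrupt junction. If $\xi\ge0$, then $Q'$ is a positive solution of $L_+Q'=0$ for $y<0$, so $\lambda=0$. If $\xi<0$, we use the known solutions of the linearized equation~\cite{Kaup},
\[
A_\pm=e^{\kappa y}\big\{[\kappa-\tanh(y-\xi)]^2\pm Q^2\big\},\qquad\kappa^2=1+2i\lambda,\qquad p={\rm Re}\,\kappa>0 .
\]
Direct substitution shows that $L_\pm^0A_\mp=-i\lambda A_\pm$. For any complex $\alpha$, the functions $f_1={\rm Re}(\alpha A_-)$ and $f_2={\rm Re}(i\alpha A_+)$ therefore solve the differential equations in eq.~(\ref{eig}) and decay as $y\to-\infty$. They both vanish at $y=0$ for some $\alpha\ne0$ if and only if ${\rm Re}(A_-\bar A_+)=0$ there. With $T=\tanh|\xi|$, this condition is $|\kappa-T|^2=1-T^2$, that is, $p^2-pT+T^2=1$. Since the positive eigenvalue is unique,
\begin{equation}
\lambda=p\sqrt{p^2-1},\qquad p=\tfrac12\big(T+\sqrt{4-3T^2}\big),\qquad\xi_*=0 .
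\end{equation}
The identities $p^2-1=T(p-T)$ and $1-T^2=p(p-T)$ give
\begin{equation}
\Lambda=\int_0^{\tanh|\xi_0|}\sqrt{\frac{T}{p-T}}\,dT\ \longrightarrow\ 2{\bf E}(\tfrac12)-{\bf K}(\tfrac12)=1.249\ldots\qquad(\xi_0\to-\infty), \label{ell}
\end{equation}
where ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals of modulus $1/2$. To evaluate the limit, call the integrand $\tau$. Then $T=\tau^2(1+\tau^2+\tau^4)^{-1/2}$, and the limit equals $\int_0^\infty(1-T)d\tau$. With $\tau=\tan(\vartheta/2)$ and $q=(1-\frac14\sin^2\vartheta)^{1/2}$, we have $(1-T)d\tau=d[\tau(1-q)]+\{q-1/(2q)\}d\vartheta$. Integration over $0<\vartheta<\pi$ gives eq.~(\ref{ell}).

Finally, we transfer the result to eq.~(\ref{2d}). We take the smooth potential
\begin{equation}
U=\frac{\nabla^2h}{2h},\qquad h^2=h_+^2+h_-^2,\qquad h_\pm^2=\frac{\sqrt2}{\sigma}e^{-\zeta_\pm^2},\qquad\zeta_\pm=\frac{x\mp\eta}{\varepsilon\sigma},
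\end{equation}
with $\eta=\sqrt\varepsilon\,\eta_0(y)$ and $\sigma=\sigma_0(y/\sqrt\varepsilon)$. The functions $\eta_0$ and $\sigma_0$ are smooth, monotonic, and bounded together with their derivatives. We require $\eta_0>0$ for $y<0$ and $\eta_0=0$ for $y\ge0$, while $\sigma_0$ rises from 1 to 2 on $[0,1]$. This potential has two nearly parabolic channels of width $\varepsilon$ at $x=\pm\eta$, which merge at $y=0$ into one channel of twice the width. The initial condition is
\[
\phi=h\,{\rm sech}(y-\xi_0)\exp\{iky+i\delta\chi(y+y_\varepsilon)\tanh(x/\varepsilon)\},
\]
where $\chi$ is that of the abrupt junction and $y_\varepsilon\to0$ is determined by $\eta_0(-y_\varepsilon)=\varepsilon^{1/4}$. Let $X_\varepsilon=\iint y|\phi|^2/\iint|\phi|^2$.

(D) {\it For fixed $k$ and $\delta$, $X_\varepsilon(t)$ converges as $\varepsilon\to0$ to $X(t)$ of the abrupt junction, uniformly on bounded time intervals. Hence, for any $Y'<\xi_0$ and all sufficiently small $\varepsilon$, the following holds. In case (A), $X_\varepsilon$ returns to $Y'$ without having reached the junction. In cases (B) and (C), it passes $Y$ without having returned to $Y'$.}

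Graph limits of this kind are known for linear spectra~\cite{Post} and have been studied numerically for solitons~\cite{Uec}. We give a proof for our potential by the averaging method for thin domains~\cite{HR}. Differentiation of $\ln h_\pm$ gives
\[
\nabla^2h_\pm/h_\pm\ge(\zeta_\pm^2-1)/(\varepsilon\sigma)^2-C(1+\zeta_\pm^2)/\varepsilon\ge-C/\varepsilon^2 .
\]
Since $h\nabla^2h\ge\sum h_\pm\nabla^2h_\pm$, the potential is bounded below. The norm is $O(\varepsilon)$, far below the collapse threshold, so the solution is global and conserves the norm and energy~\cite{Caz}. Put $\phi=h\psi$ and $m=\int h_\pm^2dx=\sqrt{2\pi}\,\varepsilon$. Then
\begin{equation}
ih^2\psi_t=-\tfrac12\nabla\cdot(h^2\nabla\psi)-h^4|\psi|^2\psi, \label{psi}
\end{equation}
and $D-m^{-1}\iint h^4|\psi|^4$ is conserved, where $D=m^{-1}\iint h^2|\nabla\psi|^2$. Initially, $D\le C$, because $\eta/\varepsilon\ge\varepsilon^{-1/4}$ wherever $\psi_x\ne0$. Let $[\,\cdot\,]_\pm$ denote the average over $x$ with the weight $h_\pm^2/m$, and define $u=[\psi]_+$ and $v=[\psi]_-$. Note that $u=v$ for $y\ge0$. We have $u_y=[\psi_y+(\eta'+\varepsilon\sigma'\zeta_+)\psi_x]_+$ and $|\eta'|+\varepsilon|\sigma'|\le C\sqrt\varepsilon$. This and the Gaussian Poincar\'e inequality give
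\begin{equation}
\|u_y-[\psi_y]_+\|_2^2\le C\varepsilon D,\qquad\iint h_+^2|\psi-u|^2\le Cm\varepsilon^2D. \label{av}
\end{equation}
The function $\varphi=h_+(\psi-u)$ satisfies $\|\varphi\|_2^2\le Cm$ and
\[
\|\nabla\varphi\|_2^2=\iint\{h_+^2|\nabla(\psi-u)|^2-h_+\nabla^2h_+\,|\psi-u|^2\}\le CmD .
\]
The two-dimensional Gagliardo-Nirenberg inequality thus gives $\|\varphi\|_4^4\le Cm\varepsilon D$, and the one-dimensional one gives $\|u\|_4^4\le CD^{1/2}$. The same estimates hold for $v$. The conservation of energy now yields $D\le C(1+D^{1/2}+\varepsilon D)$, so $D\le C$ at all times. The time derivative of $\iint y^2h^2|\psi|^2$ is $2\,{\rm Im}\iint yh^2\bar\psi\psi_y$, so this moment is $O(m)$ on bounded time intervals.

We multiply eq.~(\ref{psi}) by $m^{-1}\{\omega_1(y)+\omega_2(y)\tanh(x/\varepsilon)\}$ and integrate, where $\omega_1\in C_c^\infty(-\infty,\infty)$ and $\omega_2\in C_c^\infty(-\infty,0)$. Under the weight $h_\pm^2$, the expression in braces can be replaced by $\omega_\pm=\omega_1\pm\omega_2$, with an exponentially small error in it and its gradient. Equation (\ref{av}) and the bound on $\|\varphi\|_4$ allow us to replace $\psi$ by $u$ or $v$. The nonlinear coefficient $[h^2]_\pm$ is bounded and tends to 1 for every $y\ne0$; this is the reason for doubling the width. Hence
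\[
i\int(u\omega_++v\omega_-)dy\,\Big|_0^t=\int_0^t\!\!\int\big\{\tfrac12(u_y\omega_+'+v_y\omega_-')-|u|^2u\,\omega_+-|v|^2v\,\omega_-\big\}dy\,dt+o(1),
\]
which is the weak form of the equations for the abrupt junction. The bounds on $D$ and on the second moment, with this equicontinuity in time, show that a subsequence of $(u,v)$ converges in $L^2$, uniformly on bounded time intervals. The limit is a weak solution with the data (\ref{ic}), bounded in $H^1$. It is unique by the Gronwall inequality, because $H^1\subset L^\infty$ in one dimension. The whole family therefore converges, and eq.~(\ref{av}) and the bound on the second moment give $X_\varepsilon\to X$. This proves (D).

To summarize, we have proved that slow phase-shifted solitons are irreversibly reflected at gradual and abrupt junctions, and we have determined the critical velocity (\ref{law}) and the turning point (\ref{turn}). For an abrupt junction and a distant launching point, $k_c\ln(1/|\delta|)$ approaches $1.249\ldots$ in units of the inverse soliton width. The limit $\delta\to0$ is taken at a fixed launching point, and transmission is followed up to an arbitrary fixed distance. Reflection refers to the center of gravity, so a part of the norm may still pass the junction. For eq.~(\ref{2d}), the narrow-channel limit is taken first, and the square wells of finite width simulated in ref.~\cite{KS} are not covered. Whether the transition is a single point within the $o(1)$ band of eq.~(\ref{law}) remains open.

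\begin{thebibliography}{99}
\bibitem{SM} H.~Sakaguchi and B.~A.~Malomed: Phys. Rev. A {\bf 75} (2007) 063825.
\bibitem{KS} Y.~Kageyama and H.~Sakaguchi: arXiv:1204.1436 (2012).
\bibitem{SZ} J.~A.~Stickney and A.~A.~Zozulya: Phys. Rev. A {\bf 66} (2002) 053601.
\bibitem{Sob} Z.~Sobirov, D.~Matrasulov, K.~Sabirov, S.~Sawada, and K.~Nakamura: Phys. Rev. E {\bf 81} (2010) 066602.
\bibitem{KP} A.~Kairzhan and D.~E.~Pelinovsky: J. Phys. A {\bf 51} (2018) 095203.
\bibitem{KPG} A.~Kairzhan, D.~E.~Pelinovsky, and R.~H.~Goodman: SIAM J. Appl. Dyn. Syst. {\bf 18} (2019) 1723.
\bibitem{CN} M.~Caliaro and D.~Noja: arXiv:2603.09775 (2026).
\bibitem{Caz} T.~Cazenave: {\it Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{W} M.~I.~Weinstein: SIAM J. Math. Anal. {\bf 16} (1985) 472; Commun. Pure Appl. Math. {\bf 39} (1986) 51.
\bibitem{LMP} G.~Laval, C.~Mercier, and R.~Pellat: Nucl. Fusion {\bf 5} (1965) 156.
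\bibitem{NS} K.~Nakanishi and W.~Schlag: {\it Invariant Manifolds and Dispersive Hamiltonian Evolution Equations} (European Mathematical Society, Z\"urich, 2011).
\bibitem{Kaup} D.~J.~Kaup: Phys. Rev. A {\bf 42} (1990) 5689.
\bibitem{Post} O.~Post: Ann. Henri Poincar\'e {\bf 7} (2006) 933.
\bibitem{Uec} H.~Uecker, D.~Grieser, Z.~Sobirov, D.~Babajanov, and D.~Matrasulov: Phys. Rev. E {\bf 91} (2015) 023209.
\bibitem{HR} J.~K.~Hale and G.~Raugel: J. Math. Pures Appl. {\bf 71} (1992) 33.
\end{thebibliography}
\end{document}
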